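# Cycle expansions for chaotic lattice field theories in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cvitanović and Liang assemble the periodic states of a two-dimensional chaotic field theory into a zeta function, and ask whether it can be turned into a cycle expansion. We show that its leading zero need not describe the infinite lattice: in the $\phi^3$ theory it assigns the average $0$ to an observable whose average is close to $1/4$. We replace it by a product over connected spacetime windows, built from the same weights and valid in any dimension $d$. For analytic theories near the anti-integrable limit, its truncation error is exponentially small in the window volume, so it falls as a power of the number $M$ of periodic states used. Linear relations among stability exponents, common to all such theories, improve this to $\exp[-c(\ln M)^2]$. We also prove lower bounds. For exponentially localized observables, no formula using only periodic states of volume at most $N$ does better than $\exp(-C\sqrt N)$ in two dimensions. The window expansion attains this rate, up to the constant $C$.

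> Periodic orbit theory is useful for temporal chaos because each further digit of an average costs only a fixed factor more orbits. In two or more spacetime dimensions, a sum over all periodic states up to a given volume loses this property. Long, thin cells can dominate the sum, and the accuracy of a compact cell is set by its side, while its cost is set by its volume. The remedy proposed here is to order states by the size of the connected region in which they differ from a steady state. This restores the convergence known from temporal chaos. For local observables, almost all of the states that remain can then be reconstructed from a much smaller set.

## I. Introduction

Cvitanović and Liang [1] weigh each periodic state of a deterministic lattice field theory by a stability exponent computed over the Brillouin zone. These weights are multiplicative for repeats. Their main result is the two-dimensional zeta function

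$$
1/\zeta[\beta,z]=\prod_p\prod_{k\ge1}(1-t_p^{\,k}),\qquad t_p=\big(e^{\beta a_p-\lambda_p}z\big)^{N_p}. \tag{1}
$$

Here $p$ runs over prime orbits, with volume $N_p$, stability exponent $\lambda_p$, and mean value $a_p$ of an observable $a$. They identify the leading zero of (1) with $e^{-W[\beta]}$, where $W$ is the logarithm of the partition sum per site of the infinite lattice, and compute $\langle a\rangle=W'[0]$ from it. They expect truncation errors to be exponentially small in the volumes of the states kept. They give no truncation scheme, and their first open question asks for one in two and higher dimensions.

We answer this question for analytic theories near the anti-integrable limit, including the $\phi^3$ and $\phi^4$ theories of [1] at large mass $\mu$. The answer has four parts.

(i) The leading zero of (1) can differ from $e^{-W}$, and the resulting averages can be wrong by an amount of order one (Proposition 1).

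(ii) An explicit expansion over windows of $n$ sites gives $W$ and $\langle a\rangle$ with error $O(\theta^n)$, where $\theta=O(\mu^{-2})$, in every dimension (Theorem 1).

(iii) For single-site observables, a theory-independent selection of $e^{O(\sqrt n)}$ periodic states gives the same accuracy (Theorem 2).

(iv) For exponentially localized observables and $d\ge2$, convergence exponential in the cell volume is impossible. The rates in (ii) are optimal up to constants in the exponents, apart from one logarithm when $d\ge3$ (Theorem 3).

| Scheme | States used for error $O(\theta^n)$ |
|---|---|
| All states over one cubic cell | $e^{O(n^d)}$ |
| Window expansion | $e^{O(n)}$ |
| Universal skeleton | $e^{O(\sqrt n)}$ |

The model for (ii) is the theory of temporal zeta functions and cycle expansions [2,3]. The unweighted form of (1) is Lind's zeta function [4]. Ban, Hu, Lin and Lin [5] factorize it over cylinders for shifts of finite type. Periodic orbits of coupled maps were studied in [6,7], and Bloch stabilities of synchronized states in [8].

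Several of our tools are classical. Solutions are continued from the anti-integrable limit as in Aubry and Abramovici [9]. Symbolic codings and high-temperature expansions for coupled map lattices go back to Bunimovich and Sinai [10], and were developed in [11–13]. Inclusion–exclusion over subclusters is the linked-cluster method [14,15], and truncated cluster expansions are known to give polynomial-time algorithms [16]. What we need is an expansion whose only inputs are the numbers $\lambda_p$ and $a_p$ that enter (1).

**Outline.** Section II defines the theories and states two lemmas. Section III locates the leading zero of (1). Sections IV and V construct the two expansions, and Section VI proves the lower bounds. Section VII summarizes the results and their limitations. The appendices contain the proofs of the lemmas and one perturbative calculation.

## II. Anti-integrable lattice field theory

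### A. Periodic states

Write $x,y$ for sites of $\mathbb Z^d$, and $|y|=\sum_i|y_i|$. The defining equations are

$$
\epsilon^{-1}f(\phi_x)-(K\phi)_x=0,\qquad (K\phi)_x=\sum_{|y|\le1}K_y\,\phi_{x+y}. \tag{2}
$$

The couplings $K_y$ are real, and $\|K\|=\sum_y|K_y|>0$. The function $f$ is real analytic, with $q\ge2$ simple real roots labeled by letters $j=0,\dots,q-1$. The theories of [1] have $\epsilon=\mu^{-2}$, $K=\Box$ (the lattice Laplacian), and $f=\tfrac14-\phi^2$ or $f=\phi-\phi^3$.

Let $\psi_j(\xi)=\sum_i\psi_{j,i}\,\xi^i$ be the inverse branch of $f$ through the $j$th root. A *mosaic* $m$ assigns a letter $m_x$ to every site. The corresponding state solves

$$
\phi_x=\psi_{m_x}(\xi_x),\qquad \xi_x=\epsilon(K\phi)_x. \tag{3}
$$

For the two polynomials above and small $\epsilon$, every bounded real solution has this form. Indeed, $|f(\phi_x)|\le\epsilon\|K\|\sup|\phi|$ first bounds $\sup|\phi|$, and then forces each $\phi_x$ close to a root.

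Let $(T^ym)_x=m_{x+y}$. If $m$ is periodic under a Bravais lattice $\Lambda\subset\mathbb Z^d$ of volume $N$, the Birkhoff average of a function $v$ is
$$\bar v(m)=N^{-1}\sum_{x\in\mathbb Z^d/\Lambda}v(T^xm).$$
The orbit Jacobian operator is $\mathcal J=(\epsilon Q)^{-1}(1-\epsilon QK)$, with $Q=\operatorname{diag}\psi'_{m_x}(\xi_x)$. The stability exponent of [1] is the integral over the Brillouin zone of $\Lambda$,

$$
\lambda(m)=\int\frac{d\mathbf k}{(2\pi)^d}\,\ln|\operatorname{Det}\mathcal J(\mathbf k)|. \tag{4}
$$

### B. Locality of the weights

**Definition: Tree norm.** For $\rho\ge1$ and a function $v$ of the mosaic, let

$$
\|v\|_\rho=\inf\sum_X\rho^{|X|-1}\sup|v_X|.
$$

The infimum is over decompositions $v=\sum_Xv_X$. Here $X$ runs over finite connected sets containing the origin, and $v_X$ depends only on the letters in $X$. An *observable* is a real function of finite tree norm.

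Put $g_j(\xi)=\ln|\psi_j'(\xi)|=\sum_ig_{j,i}\,\xi^i$, and introduce the majorants

$$
\Psi(r)=\sum_{i\ge0}\max_j|\psi_{j,i}|\,r^i,\qquad \Gamma(r)=\sum_{i\ge1}\max_j|g_{j,i}|\,r^i .
$$

Choose $r>0$ inside their disks of convergence, and then $\eta>0$, such that

$$
\Gamma(r)\le\tfrac1{25},\qquad \eta\Psi(r)\le r,\qquad \eta\Psi'(r)\le\tfrac1{25}. \tag{5}
$$

**Lemma 1.** *Let $\rho\ge1$, and let $\epsilon$ be complex with $\rho|\epsilon|\|K\|\le\eta$. For every mosaic, (3) has a unique solution with $\sup|\xi_x|\le r$. The functions $\xi_0$ and*

$$
u=g_{m_0}(\xi_0)-g_{m_0}(0)+\sum_{k\ge1}\frac1k\big[(\epsilon QK)^k\big]_{00} \tag{6}
$$

*are analytic in $\epsilon$ in the tree norm and vanish at $\epsilon=0$. They satisfy $\|\xi_0\|_\rho\le r$ and $\|u\|_\rho<1/12$. For $\epsilon>0$ and periodic $m$,*

$$
-\lambda(m)=\overline{h(m_0)}+\bar u(m),\qquad h(j)=\ln\epsilon+g_{j,0}. \tag{7}
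$$

The proof is in Appendix A. It also shows that every polynomial in finitely many field values is an observable.

From now on $\epsilon>0$ is small enough that Lemma 1 holds for some $\rho>17$. Unless stated otherwise, we take

$$
\rho=\frac{\eta}{\epsilon\|K\|},\qquad \theta=\frac{17}{\rho}<1. \tag{8}
$$

*Example: The $\phi^3$ theory.* Here $\psi=\pm\frac12\sqrt{1-4\xi}$. Hence $\Psi(r)=1-\frac12\sqrt{1-4r}$ and $\Gamma(r)=-\frac12\ln(1-4r)$. Conditions (5) hold with $r=0.019$ and $\eta=1/28$. Since $\|\Box\|=4d$, we get $\theta=1904\,d/\mu^2$. The constants have not been optimized.

### C. Partition sums

A mosaic over the cell $G=\mathbb Z^d/\Lambda$ has weight $t(m)=e^{N(\beta\bar a(m)-\lambda(m))}$. Set

$$
Z_\Lambda[\beta]=\sum_mt(m),\qquad W_\Lambda=N^{-1}\ln Z_\Lambda,\qquad \langle a\rangle_\Lambda=W_\Lambda'[0].
$$

We allow complex $\beta$ with $|\beta|\,\|a\|_\rho<1/12$. For a single-site analytic observable one can also center this disk at any real $\beta_0$, by adding $\beta_0\,a\circ\psi_j$ to $g_j$ before choosing $r$ and $\eta$.

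Let $\nu_j\propto e^{h(j)}$ be a probability on letters. For $R\subset G$, let $\mathbb E_R$ draw the letters in $R$ independently from $\nu$, and set all other letters to $0$.

Decompose $u+\beta a=\sum_Xv_X$. A *bond* $b=(x,X)$, with $x\in G$, has support $x+X\subset G$ and value $v_b=v_X\circ T^x$. A *cluster* $\gamma=(b_1,\dots,b_k)$ is a sequence of bonds whose supports have a connected overlap graph. Its *size* is $s_\gamma=\sum_i(|X_i|-1)$. The union $Y_\gamma$ of its supports is connected, and $|Y_\gamma|\le s_\gamma+1$.

Let $\omega_\gamma(R)$ be $1/k!$ times the joint cumulant of $v_{b_1},\dots,v_{b_k}$ under $\mathbb E_R$. It depends on $R$ only through $R\cap Y_\gamma$. These definitions make sense for any subgroup $\Lambda$, including those of infinite index.

**Lemma 2.** *Let $\rho>17$, $\theta=17/\rho$, $\|u\|_\rho<1/12$ and $|\beta|\,\|a\|_\rho<1/12$. For every subgroup $\Lambda$,*

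$$
\sum_{\gamma:\,x_1=0}(3/\theta)^{s_\gamma}\sup_R|\omega_\gamma(R)|\le\tfrac12 . \tag{9}
$$

*If $G$ is finite, then*

$$
\ln\sum_{m=0\text{ off }R}t(m)=|R|\ln\sum_je^{h(j)}+(N-|R|)\,h(0)+\sum_\gamma\omega_\gamma(R). \tag{10}
$$

*Thus the formula $W_\Lambda=\ln\sum_je^{h(j)}+\sum_{\gamma:\,x_1=0}\omega_\gamma(G)$ extends $W_\Lambda$ to all subgroups. If $\Lambda'\subset\Lambda$, and every $y\in\Lambda\setminus\Lambda'$ has $|y|\ge\ell$, then*

$$
|W_\Lambda-W_{\Lambda'}|\le(\theta/3)^{\ell}. \tag{11}
$$

The proof is in Appendix B. Define $W=W_{\{0\}}$. By (11), $W_\Lambda\to W$ uniformly in $\beta$ as the shortest period of $\Lambda$ grows. Consequently $\langle a\rangle_\Lambda\to\langle a\rangle=W'[0]$. Weighting states by finite-cell determinants gives the same limit (Appendix A), so this is the infinite-lattice $W$ of [1].

We shall also use an elementary bound. At $\beta=0$, on any cell, the conditional probability of a letter given all the others satisfies

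$$
\operatorname{Prob}(m_x=j\mid\text{rest})\ge\nu_j\,e^{-2\|u\|_\rho}\ge\nu_*:=e^{-1/6}\min_j\nu_j. \tag{12}
$$

This holds because at most $|X|\le\rho^{|X|-1}$ bonds of shape $X$ contain $x$.

## III. The leading zero of the zeta function

In terms of partition sums, (1) reads $\ln\zeta=\sum_\Lambda Z_\Lambda z^{N}/N$, summed over all Bravais lattices [1]. The sum includes arbitrarily long cells of fixed width. For these, $W_\Lambda$ need not approach $W$.

**Proposition 1.** *Consider the two-dimensional $\phi^3$ theory, with $\epsilon=\mu^{-2}$ sufficiently small. The leading zero $z(0)$ of $1/\zeta[0,z]$ is double, and*

$$
-\ln z(0)=W[0]+4\epsilon^2+O(\epsilon^3).
$$

*For the observable $a=(\phi_{(1,1)}-\phi_0)^2(\phi_{(1,-1)}-\phi_0)^2$, the averaging formula of [1] gives exactly $0$, whereas $\langle a\rangle=\frac14+O(\epsilon)$.*

*Proof.* Appendix C shows that, uniformly in $\Lambda$,

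$$
W_\Lambda[0]=W[0]+\epsilon^2\sum_{y\in\Lambda\setminus0}J(y)+O(\epsilon^3). \tag{13}
$$

Here $J=-7/2$ on the unit vectors, $J=1$ on their doubles, and $J=2$ on $(\pm1,\pm1)$. It vanishes on all other nonzero vectors.

Two independent vectors with $|y|\le2$ span a cell of volume at most $4$. So for $N>4$, the sum in (13) equals $4$ if $\Lambda$ contains $(1,1)$ or $(1,-1)$, and is at most $2$ otherwise.

There are exactly two lattices of the first kind for each such $N$, namely $\{x_1\mp x_2\equiv0\bmod N\}$. Apply (11) with $\Lambda'=\mathbb Z(1,\pm1)$ and $\ell=N$. It shows that their $W_\Lambda$ converge exponentially to a limit $W_{\rm diag}=W[0]+4\epsilon^2+O(\epsilon^3)$, which is the same for both by reflection symmetry. There are at most $N^2$ lattices of volume $N$. Therefore, for some $c>0$,

$$
\sum_{\Lambda\text{ of volume }N}Z_\Lambda[0]=2e^{NW_{\rm diag}}\big(1+O(e^{-cN})\big).
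$$

It follows that $1/\zeta$ is $(1-ze^{W_{\rm diag}})^2$ times a function analytic and nonzero on a larger disk.

The observable $a$ vanishes on every state with a period $(1,\pm1)$, so the two diagonal families do not depend on $\beta$. For the other lattices, $W_\Lambda$ changes by at most $|\beta|\sup|a|$. Hence $z(\beta)$ is constant for small real $\beta$, and $-d\ln z/d\beta=0$. The ratio $\partial_\beta\ln\zeta/(z\partial_z\ln\zeta)$ also tends to $0$ as $z\uparrow z(0)$, since only its denominator diverges.

On the other hand, $a$ is within $O(\epsilon)$ of the indicator that both $m_{(1,1)}$ and $m_{(1,-1)}$ differ from $m_0$. Appendix C gives $\nu_j=\frac12$ and $\|u\|_{18}=O(\epsilon)$. By (12), this event has probability $\frac14+O(\epsilon)$. ∎

The position of the zero can be repaired by discarding thin cells. For each $N$, put $L=\lfloor N^{1/d}\rfloor$ and keep only the helical lattice

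$$
\Lambda_N=\Big\{x:\ \sum_iL^{i-1}x_i\equiv0\bmod N\Big\}.
$$

If $0<|y|<L$, then $0<|\sum_iL^{i-1}y_i|<N$. So $\Lambda_N$ has no period shorter than $L$, and (11) gives $Z_{\Lambda_N}=e^{NW}[1+O(N(\theta/3)^L)]$. For real $\beta$, therefore,

$$
\exp\Big(-\sum_NZ_{\Lambda_N}z^N/N\Big)=(1-ze^W)\,e^{\varphi(z)},
$$

with $\varphi$ analytic in $|z|<e^{-W}$ and smooth up to the boundary. This zeta function has the correct leading zero in every dimension. However, reaching $L=n$ still takes about $q^{n^d}$ states. We now remove that cost.

## IV. Cycle expansion over windows

Fix $n$ and work over the cubic cell $G=(\mathbb Z/n\mathbb Z)^d$, of volume $N=n^d$. Use the steady state $m\equiv0$ as a background. For $R\subset G$, sum over the periodic states whose mosaics agree with the background outside $R$:

$$
Z(R)=\sum_{m=0\text{ off }R}\frac{t(m)}{t(0)}.
$$

**Definition: Window expansion.** The *window volume* $\tau(S)$ of a nonempty set $S\subset G$ is the least number of sites in a connected set containing it. The *curvature* of $S$ is

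$$
C(S)=\sum_{R\subset S}(-1)^{|S\setminus R|}\ln Z(R).
$$

The approximations of order $n$ are

$$
W^{(n)}=\frac1N\Big[\ln t(0)+\sum_{\tau(S)\le n}C(S)\Big], \tag{14}
$$

$$
\langle a\rangle^{(n)}=\partial_\beta W^{(n)}\big|_{\beta=0}=\bar a(0)+\sum_{\tau(S)\le n}\ \sum_{R\subset S}(-1)^{|S\setminus R|}\langle\bar a\rangle_R. \tag{15}
$$

Here $\langle\bar a\rangle_R$ is the average of $\bar a(m)$ over the states in $Z(R)$, with weights $e^{-N\lambda(m)}$. For complex $\beta$, logarithms are continued from $\beta=0$.

*Example: The first curvatures.* Take two letters. Let $t_x$ and $t_{xy}$ be the weights, relative to the background, of the states with letter $1$ only at $x$, or only at $x$ and $y$. Then

$$
C(\{x\})=\ln(1+t_x),\qquad C(\{x,y\})=\ln\Big(1+\frac{t_{xy}-t_xt_y}{(1+t_x)(1+t_y)}\Big).
$$

The difference $t_{xy}-t_xt_y$ plays the role of the shadowing combination $t_{01}-t_0t_1$ in temporal cycle expansions [3].

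**Theorem 1.** *Assume (8). For every $d,n\ge1$, every observable $a$, and $|\beta|\,\|a\|_\rho<1/12$,*

$$
|W^{(n)}[\beta]-W[\beta]|\le2\,\theta^n,\qquad |\langle a\rangle^{(n)}-\langle a\rangle|\le24\,\|a\|_\rho\,\theta^n .
$$

*The formulas use at most $M=(2deq)^n$ orbits, each of volume at most $n^d$. Thus both errors are $O(M^{-\alpha})$, with*

$$
\alpha=\frac{\ln(1/\theta)}{\ln(2deq)} .
$$

*Proof.* Möbius inversion gives the exact identity $\ln Z_\Lambda=\ln t(0)+\sum_SC(S)$. We must bound the omitted terms.

If $\tau(S)>n$, then $|S|\ge2$. The part of (10) that is affine in $|R|$ therefore cancels in $C(S)$, leaving

$$
C(S)=\sum_\gamma\sum_{R\subset S}(-1)^{|S\setminus R|}\omega_\gamma(R).
$$

If $S$ contains a site outside $Y_\gamma$, adding or removing that site does not change $\omega_\gamma(R)$, and the inner sum vanishes. So only clusters with $S\subset Y_\gamma$ contribute. Since $Y_\gamma$ is connected, these have $s_\gamma\ge\tau(S)-1\ge n$.

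A given cluster occurs in at most $3^{|Y_\gamma|}\le3^{s_\gamma+1}$ pairs $R\subset S\subset Y_\gamma$. Translation invariance and (9) now give

$$
\frac1N\sum_{\tau(S)>n}|C(S)|\le3\sum_{\gamma:\,x_1=0,\ s_\gamma\ge n}3^{s_\gamma}\sup_R|\omega_\gamma(R)|\le\tfrac32\,\theta^n. \tag{16}
$$

By (11), $|W_\Lambda-W|\le(\theta/3)^n$. Adding the two errors proves the first bound. The second is Cauchy's estimate on the disk $|\beta|<1/(12\|a\|_\rho)$.

In a graph of degree at most $2d$, a given site belongs to at most $(2de)^n$ connected sets of $n$ sites [17]. Up to translation, every mosaic used in (14) vanishes outside one such set. Each set supports $q^n$ mosaics. ∎

The exponent $\alpha$ grows like $\ln\mu^2$ in the anti-integrable limit.

The expansion also gives an exact product. Estimate (16) holds for a cube of any side $L$, independently of the cutoff $n$. For $L>2n$, the sets with $\tau(S)\le n$ are the translates of a fixed list of shapes in $\mathbb Z^d$.

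As $L\to\infty$, the relative weight of each finite pattern converges, because the bonds that meet it are summable. So $C(S)$ has a limit $C_\infty(S)$. Letting first $L$ and then $n$ tend to infinity gives

$$
e^{W[\beta]}=e^{\beta\bar a(0)-\lambda(0)}\prod_{[S]}e^{C_\infty(S)} . \tag{17}
$$

The product runs over translation classes of finite nonempty sets, ordered by window volume. This is our replacement for (1).

## V. A universal skeleton of periodic states

Theorem 1 used only the decay of the weights along connected sets. The defining equations contain more information, since every site carries the same function $f$. This forces linear relations among the stability exponents.

At order $\epsilon^0$, for example, $\lambda(m)$ is the mean of the $q$ steady-state exponents, weighted by the frequencies of the letters in $m$. We shall show that at order $k$ there are only $e^{O(\sqrt k)}$ independent exponents.

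Consider single-site observables $a(\phi_0)$, with

$$
a(\psi_j(\xi))=\sum_ia_{j,i}\,\xi^i,\qquad B=\sum_i\max_j|a_{j,i}|\,r^i<\infty .
$$

By Lemma 1, $\|a\|_\rho\le B$.

**Theorem 2.** *Fix $d$, $q$ and $K$. For every $n$ there are a set $\mathcal S_n$ of at most $e^{C\sqrt n}$ of the mosaics used in (14), and coefficients $c_{mm'}\in[-1,1]$, with the following property. Neither the set nor the coefficients depend on $f$, $\epsilon$ or $a$. For every theory satisfying (8), substitute*

$$
\lambda(m)\to\sum_{m'\in\mathcal S_n}c_{mm'}\lambda(m'),\qquad \bar a(m)\to\sum_{m'\in\mathcal S_n}c_{mm'}\bar a(m') \tag{18}
$$

*in (14) and (15). The results approximate $W[0]$ within $C\theta^n$ and $\langle a\rangle$ within $CB\theta^n$. The constant $C$ depends only on $d$ and $q$.*

*In particular, a budget of $M$ periodic states gives errors $O\big(\theta^{\,c(\ln M)^2}\big)$, with $c=c(d,q)>0$.*

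*Proof.* The proof has three steps.

*1. Counting monomials.* Expand in $\epsilon$, treating the $\psi_{j,i}$ and $g_{j,i}$ as independent variables. We call $i$ the index of such a variable.

The equation $\xi=\epsilon K\sum_i\psi_{m,i}\,\xi^i$ shows by induction that every monomial of order $\epsilon^l$ in $\xi_x$ has $l$ factors $\psi$, with indices adding up to $l-1$. Indeed, multiplying $\epsilon\psi_{m,i}$ by terms of orders $l_1,\dots,l_i$ gives $l=1+\sum_\kappa l_\kappa$ factors. Their index sum is $i+\sum_\kappa(l_\kappa-1)=l-1$.

It follows that a monomial of order $l$ in (7) has $l$ factors $\psi$ with index sum at most $l$. It also has at most one factor $g_{j,i}$, with $i\le l$. We absorb $\ln\epsilon$ into $g_{j,0}$.

A monomial of order less than $k$ is therefore specified by three choices:

- its factor $g$, if any, in at most $qk+1$ ways;
- the powers of the $\psi_{j,0}$, in at most $k^q$ ways;
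- its remaining factors, which form a $q$-colored partition of an integer at most $k$.

For any $s>0$, the number of these partitions is at most

$$
e^{sk}\prod_{i\ge1}(1-e^{-si})^{-q}\le\exp\Big(sk+\frac{q\pi^2}{6s}\Big).
$$

Optimizing in $s$ bounds the number $D$ of monomials:

$$
D\le(qk+1)\,k^q\exp\big(\pi\sqrt{2qk/3}\big).
$$

Collect the coefficients of these monomials in $-\lambda(m)$ into a vector $P(m)\in\mathbb R^D$. This vector depends only on the mosaic and on $K$. The Taylor polynomial of $\lambda(m)$ is a linear functional of $P(m)$, and all dependence on $f$ and $\epsilon$ is in the functional. The same holds for $\bar a(m)$: replace $g_{j,i}$ by $a_{j,i}$ and drop the monomials with no factor $g$.

Lemma 1 with $\rho=1$ bounds $|\bar u|$ by $1/12$, and $|\bar a|$ by $B$, on the disk $|\epsilon|\le\eta/\|K\|$. By Cauchy's estimates, at the value of $\epsilon$ in (8) the two Taylor remainders are at most $\rho^{-k}$ and $2B\rho^{-k}$.

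*2. Choosing the skeleton.* Take $k=2dn$, so that $D\le e^{C\sqrt n}$. Among the vectors $P(m)$ of the mosaics used in (14), choose a basis of their span with the largest volume, as in [18]. Let $\mathcal S_n$ be the corresponding set of mosaics, and write

$$
P(m)=\sum_{m'\in\mathcal S_n}c_{mm'}P(m').
$$

By Cramer's rule, $|c_{mm'}|$ is the factor by which the volume changes when $P(m')$ is replaced by $P(m)$. Hence $|c_{mm'}|\le1$.

The substitutions (18) are exact for the Taylor polynomials. So they change $\lambda(m)$ by at most $\delta=(D+1)\rho^{-k}$, and $\bar a(m)$ by at most $2B\delta$.

*3. Propagating the error.* Each $\ln Z(R)$ changes by at most $2N\delta$. Each $\langle\bar a\rangle_R$ changes by at most $2B\delta+BN\delta$. For the second term, interpolate linearly between the two sets of exponents: the derivative is a covariance bounded by $BN\delta$.

The sums contain at most $N(6de)^n$ pairs $R\subset S$. Thus (14) changes by at most $3N^2(6de)^n\delta$, and (15) by at most $5BN^2(6de)^n\delta$. Finally,

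$$
N^2(6de)^n\le68^{dn},\qquad \rho^{-k}\le289^{-dn}\,\theta^n .
$$

Both changes are therefore bounded by $5(D+1)4^{-dn}\theta^n$, times $B$ in the second case. Since $(D+1)4^{-dn}$ is bounded in $n$, Theorem 1 completes the proof. ∎

The skeleton and its coefficients are found by finite linear algebra, once for all nonlinearities $f$. Theorem 2 reduces the number of states that must be solved for. The sums (14) and (15) still have exponentially many terms.

## VI. Limits to convergence

Could some other arrangement of periodic states converge faster than Theorem 1? We allow any rule that knows the theory completely, but sees the observable only through its values on a list $\mathcal P$ of periodic orbits. This includes every truncation of (1), with any reweighting or resummation.

Let $E(\mathcal P)$ be the smallest worst-case error in $\langle a\rangle$ that such a rule can achieve over all observables with $\|a\|_\rho\le1$.

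**Theorem 3.** *Assume (8).*

*(a) If the volumes of the orbits in $\mathcal P$ add up to at most $V$, then*
$$E(\mathcal P)\ge\nu_*\,V^{-\ln(\rho/\nu_*)/\ln q}.$$

*(b) If $d\ge2$ and every orbit in $\mathcal P$ has volume at most $N$, then*
$$E(\mathcal P)\ge\nu_*\,(\nu_*/\rho)^{3\sqrt N+1}.$$

*(c) Under the hypothesis of (b), for large $N$,*
$$E(\mathcal P)\ge\exp\big(-C\,N^{1/d}\ln N\big),$$
*with $C$ depending only on $d$, $\rho$ and $\nu_*$.*

*Proof.* If $\|a\|_\rho\le1$ and $a$ vanishes on all orbits of $\mathcal P$, the rule cannot distinguish $a$ from $-a$. Then $E(\mathcal P)\ge|\langle a\rangle|$.

Suppose that some pattern on a connected set $X\ni0$ occurs in no orbit of $\mathcal P$. Take $a$ to be $\rho^{1-|X|}$ times its indicator. By (12),

$$
E(\mathcal P)\ge\nu_*(\nu_*/\rho)^{|X|-1}. \tag{19}
$$

(a) The orbits display at most $V$ different words on a given segment. Some word of length $\lfloor\log_qV\rfloor+1$ is therefore missing, and (19) applies.

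(b) Put $L=\lfloor\sqrt N\rfloor$ and work in a coordinate plane. Place letter $1$ on the sites $(0,i)$ with $0\le i\le L$. Place letter $0$ on $(0,-1)$ and on the sites $(i,0)$ with $1\le|i|\le L$. This pattern is connected and has $3L+2$ sites.

Up to sign, every nonzero vector $(y_1,y_2)$ with $|y_1|,|y_2|\le L$ joins a site with letter $0$ to a site with letter $1$. So no such vector is a period of a mosaic that contains the pattern.

But every lattice of volume at most $N$ contains such a vector, because two of the $(L+1)^2>N$ points of $\{0,\dots,L\}^2$ are congruent modulo the lattice. The pattern is therefore missing, and (19) applies.

(c) Put $\sigma_x=1$ if $m_x=0$, and $\sigma_x=-1$ otherwise. Set

$$
L=\lceil(e^2N)^{1/d}\rceil,\qquad U=L^d,\qquad k=\lfloor d^2\ln N\rfloor+1 .
$$

Consider multilinear polynomials $\chi=\sum_I\chi_I\prod_{x\in I}\sigma_x$ of degree at most $k$ in the sites of $\{0,\dots,L-1\}^d$. They form a space of dimension at least $(U/k)^k\ge e^k(eN/k)^k$.

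On the mosaics periodic under one lattice of volume at most $N$, such a $\chi$ becomes a multilinear polynomial in at most $N$ variables. Its vanishing there imposes at most $(eN/k)^k$ linear conditions. By the Hermite normal form there are at most $N^{d^2}<e^k$ such lattices. So some $\chi\ne0$ vanishes on all their periodic mosaics.

Normalize it by $\sum_I|\chi_I|=1$. Each monomial of $\chi^2$ involves at most $2k$ sites, and each site is within $dL$ steps of the origin. Hence $a=\rho^{-2kdL}\chi^2$ has $\|a\|_\rho\le1$.

It remains to bound $\langle\chi^2\rangle$ from below. Choose $I$ to maximize $|\chi_I|(2U)^{|I|}$. There are at most $(2U)^k$ coefficients, so $|\chi_I|\ge(2U)^{-2k}$. Now fix all letters outside $I$. The coefficient of $\prod_{x\in I}\sigma_x$ in the resulting polynomial has modulus at least

$$
|\chi_I|\Big[2-\Big(1+\frac1{2U}\Big)^U\Big]\ge(2-\sqrt e)\,|\chi_I|\ge\frac{|\chi_I|}{3}.
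$$

A coefficient of a multilinear polynomial in signs is bounded by the supremum of that polynomial. So $|\chi|\ge|\chi_I|/3$ for some choice of the letters in $I$. By (12), this choice has conditional probability at least $\nu_*^k$. Therefore

$$
\langle a\rangle\ge\tfrac19\,\rho^{-2kdL}\,\nu_*^k\,(2U)^{-4k},
$$

which proves (c). ∎

The window expansion has largest volume $N=n^d$ and total volume $V\le n^d(2deq)^n$. Its error is therefore both a negative power of $V$ and $O(\theta^{N^{1/d}})$.

Part (a) shows that a power of $V$ is the best possible. By part (b), the best worst-case error in two dimensions is $e^{-\Theta(\sqrt N)}$. Part (c) matches the exponent $N^{1/d}$ in all dimensions, up to a logarithm.

## VII. Summary and open questions

### A. What is new

The multiplicative weights of [1] suffice to compute averages on the infinite lattice, but the leading zero of (1) can be set by thin cells. The product (17) uses the same weights, holds in any dimension, and has explicit truncation errors. These errors are exponentially small in the volume of a *connected window*. Theorem 3 shows that, over the same class of observables and for $d\ge2$, no method makes them exponentially small in the volume of a *Bravais cell*.

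For single-site analytic observables, universal relations among stability exponents give convergence faster than any power of the number of states.

The cumulant estimate behind Lemma 2 and the linked-cluster principle are established tools. To our knowledge, the periodic-state formulas with their convergence rates, the universal skeleton, and the matching lower bounds have not appeared before.

### B. Open questions

1. Our proofs require large $\mu^2$, well above the values used in the numerical examples of [1], and a grammar without pruning. They do not cover the spatiotemporal cat. How far does the window expansion converge, and how should it be modified when mosaics are pruned?

2. The observables used in Theorem 3 have a range that grows with $N$ or $V$. The theorem does not exclude convergence exponential in the cell volume for a fixed, strictly local observable. Can the skeleton of Theorem 2 be chosen among states of volume $O(n)$?

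3. Is the logarithm in Theorem 3(c) necessary for $d\ge3$? Is $e^{O(\sqrt n)}$ the smallest possible size of a universal linear skeleton?

## Appendix A: Proof of Lemma 1

The functions of finite tree norm form a Banach space, and $\sup|v|\le\|v\|_\rho$. If $X$ and $X'$ are connected and contain the origin, so does their union, and

$$
|X\cup X'|-1\le(|X|-1)+(|X'|-1).
$$

If $|y|\le1$, then $(X+y)\cup\{0\}$ is connected and has at most $|X|+1$ sites. These two facts give

$$
\|vv'\|_\rho\le\|v\|_\rho\|v'\|_\rho,\qquad \|v\circ T^y\|_\rho\le\rho\|v\|_\rho\quad(|y|\le1). \tag{A1}
$$

For a function of $m_0$ alone, the tree norm is the supremum norm.

Consider the map

$$
\xi\mapsto\epsilon\sum_yK_y\,[\psi_{m_0}(\xi)]\circ T^y
$$

on the ball $\|\xi\|_\rho\le r$. By (A1) and (5), its values have norm at most $\eta\Psi(r)\le r$, and its Lipschitz constant is at most $\eta\Psi'(r)\le1/25$. It has a unique fixed point $\xi_0$. This is a uniform limit of iterates, so it is analytic in $\epsilon$, and it vanishes at $\epsilon=0$.

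Then $\xi_x=\xi_0\circ T^x$ solves (3). For a fixed mosaic, the same contraction estimate in $\ell^\infty(\mathbb Z^d)$ gives uniqueness. In particular, periodic mosaics give periodic states. Also $\|\phi_0\|_\rho\le\Psi(r)$, so by (A1) polynomials in finitely many field values are observables.

The first two terms of (6) together have norm at most $\Gamma(r)$. The element $[(\epsilon QK)^k]_{00}$ is a sum over closed paths of $k$ steps. Each path contributes a product of $k$ shifted copies of $\psi'_{m_0}(\xi_0)$. Applying (A1) one step at a time bounds the norm of the sum by $(\rho|\epsilon|\|K\|\Psi'(r))^k\le25^{-k}$. Hence

$$
\|u\|_\rho\le\tfrac1{25}+\ln\tfrac{25}{24}<\tfrac1{12}.
$$

For a periodic state, the Bloch matrix $\epsilon QK(\mathbf k)$ has row sums at most $1/25$ in absolute value. We may therefore expand $\ln\operatorname{Det}(1-\epsilon QK(\mathbf k))$ in traces. A path from $x$ to $x+y$, with $y\in\Lambda$, carries the phase $e^{i\mathbf k\cdot y}$. The Brillouin zone has volume $(2\pi)^d/N$, and integration over it removes all paths with $y\ne0$. This proves (7).

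The finite-cell determinant is the value at $\mathbf k=0$. It also retains the paths with $y\ne0$, which have at least $\ell$ steps if $\ell$ is the shortest period. Thus

$$
\big|N^{-1}\ln|\operatorname{Det}\mathcal J(0)|-\lambda\big|\le2\cdot25^{-\ell}.
$$

For real $\beta$, the two choices of weight consequently give the same $W$. ∎

## Appendix B: Proof of Lemma 2

We use the following bound of Féray, Méliot and Nikeghbali [19, Sec. 9.4]. Let $F_1,\dots,F_k$ be bounded real random variables. Let $H$ be a graph on $\{1,\dots,k\}$ such that two disjoint subfamilies with no edge between them are independent. Then their joint cumulant satisfies

$$
|\kappa(F_1,\dots,F_k)|\le2^{k-1}\operatorname{ST}(H)\prod_i\sup|F_i|, \tag{B1}
$$

where $\operatorname{ST}(H)$ is the number of spanning trees of $H$. Under $\mathbb E_R$, the overlap graph of a sequence of bonds has this independence property.

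*Proof of (9).* Choose real decompositions of $u$ and $a$ such that the numbers $c_X=\sup|u_X|+|\beta|\sup|a_X|$ satisfy $\sum_X\rho^{|X|-1}c_X<1/6$. Put $w_X=2(3/\theta)^{|X|-1}c_X$. Since $|X|\le2^{|X|-1}$ and $6e<17$,

$$
\sum_X|X|\,e^{|X|}w_X\le2e\sum_X(6e/\theta)^{|X|-1}c_X<\frac{2e}{6}<1. \tag{B2}
$$

By (B1) and multilinearity, the left side of (9) is at most $\frac12\sum_Xw_X\,A(0,X)$, where

$$
A(b_1)=\sum_{k\ge1}\frac1{(k-1)!}\sum_{b_2,\dots,b_k}\operatorname{ST}(b_1,\dots,b_k)\prod_{i=2}^kw_{X_i}.
$$

We bound $A$ by the usual induction on trees, under a condition of Kotecký–Preiss type [20]. Let $A_l$ be the part of $A$ coming from trees of depth at most $l$, rooted at $b_1$. Then $A_0=1$, and removing the root gives

$$
A_{l+1}(b)=\exp\sum_{b'\text{ overlapping }b}w_{X'}\,A_l(b').
$$

At most $|X||X'|$ bonds of shape $X'$ overlap a given bond of shape $X$. By induction and (B2), $A_l(b)\le e^{|X|}$ for all $l$. The left side of (9) is therefore at most $\frac12\sum_Xw_Xe^{|X|}\le\frac12$.

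*Proof of (10).* After the single-site factors are extracted, the sum on the left is $\mathbb E_R\exp\sum_bv_b$. For small complex $s$, the definition of cumulants gives

$$
\mathbb E_R\exp\Big(s\sum_bv_b\Big)=\exp\sum_\gamma s^{k}\,\omega_\gamma(R),
$$

where $k$ is the number of bonds in $\gamma$. Sequences with a disconnected overlap graph have zero cumulant. By (9), the series converges absolutely for $|s|\le1$. The identity therefore extends to $s=1$. It also shows that the sums have no zeros in the $\beta$ disk, and that their logarithms are analytic there.

*Proof of (11).* Let $G'=\mathbb Z^d/\Lambda'$. A cluster over $G'$ with $s_\gamma<\ell$ has connected support of diameter less than $\ell$. The projection $G'\to G$ is injective on this support, so it preserves the overlap graph and the cumulant.

Conversely, take a cluster over $G$ with $s_\gamma<\ell$ and $x_1=0$. Lift it one bond at a time along a spanning tree of its overlap graph, starting from $x_1=0$. The result is a cluster over $G'$ of the same size. The lift is unique: by the injectivity just noted, bonds that overlap in $G$ must overlap in any lift, and this fixes each bond from the previous one.

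The terms with $s_\gamma<\ell$ thus agree in $W_\Lambda$ and $W_{\Lambda'}$. By (9), the remaining terms of each series add up to at most $\frac12(\theta/3)^\ell$. ∎

## Appendix C: The $\phi^3$ theory to second order

Let $d=2$ and $\beta=0$. Write $\sigma_x=\pm1$ for the sign of the root at $x$, and $\mathsf A=\Box+4$ for the adjacency operator. Both roots have $|\psi'(0)|=1$, so $h(j)=\ln\epsilon$ and $\nu_j=\frac12$.

We use the fixed norm $\|\cdot\|_{18}$. By Lemma 1, $u$ is analytic near $\epsilon=0$ in this norm, and $\|u\|_{18}=O(\epsilon)$. The required expansions are

$$
g=2\xi+4\xi^2+O(\xi^3),\qquad \psi'=-\sigma(1+2\xi)+O(\xi^2),\qquad \xi=\tfrac\epsilon2\Box\sigma+O(\epsilon^2).
$$

The Birkhoff average of $\xi=\epsilon\Box\phi$ is exactly zero. Through order $\epsilon^2$, the site term of (6) and the paths of one and two steps contribute, respectively,

$$
\epsilon^2\,\overline{\sigma\Box^2\sigma},\qquad 4\epsilon\bar\sigma+4\epsilon^2\,\overline{\sigma\Box\sigma},\qquad \epsilon^2\big(8+\tfrac12\,\overline{\sigma\mathsf A\sigma}\big).
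$$

Since $\Box^2+4\Box=\mathsf A^2-4\mathsf A$, their sum is

$$
\bar u=4\epsilon\bar\sigma+\epsilon^2\Big[8+\overline{\sigma\big(\mathsf A^2-\tfrac72\mathsf A\big)\sigma}\Big]+O(\epsilon^3).
$$

The kernel of $\mathsf A^2-\frac72\mathsf A$ is the function $J$ of (13), with $J(0)=4$.

Apply (9) to $u/(13\|u\|_{18})$. It shows that clusters of three or more bonds contribute $O(\epsilon^3)$ to $W_\Lambda$, uniformly in $\Lambda$. Clusters of one and two bonds contribute $\mathbb E_G\bar u+\frac N2\operatorname{Var}\bar u$. Counting overlapping bonds gives $N|\operatorname{Cov}(\bar v,\bar v')|\le\|v\|_{18}\|v'\|_{18}$, so the variance can be evaluated at leading order with a uniform $O(\epsilon^3)$ error.

The signs are independent over the cell. Hence $N\operatorname{Var}\bar\sigma=1$, and $\mathbb E_G\,\sigma_0\sigma_y$ equals $1$ for $y\in\Lambda$ and $0$ otherwise. We obtain

$$
W_\Lambda[0]=\ln(2\epsilon)+\epsilon^2\Big[16+\sum_{y\in\Lambda}J(y)\Big]+O(\epsilon^3).
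$$

Large cubes give $W[0]=\ln(2\epsilon)+20\epsilon^2+O(\epsilon^3)$. Subtracting proves (13). ∎
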